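\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Edge}{Edge}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Restate}[4]{\medskip\par\noindent{\bf #1 \ref{#2} #3} {\it #4}\par\medskip}

\begin{document}

\title[Cubulating polynomial mapping tori by tilting and turning]{A short cubulation of all polynomial growth free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagen and Wise constructed a free action on a CAT(0) cube complex for the mapping torus of a polynomially growing free group automorphism, assuming that it is unbranched and that its linear-growth pieces are virtually tubular. We give a short proof that needs neither assumption.

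From train track theory we use only the existence of an upper triangular representative, which yields a tower of cyclic HNN extensions. We build two kinds of cocycles along this tower. One kind cuts any prescribed nontrivial element of the fibre. The other cuts the whole fibre, apart from finitely many conjugacy classes of cyclic subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the mapping torus $G=F\rtimes_\Phi\Z$ of an outer automorphism $\Phi$ of a finitely generated free group $F$. Wise conjectured that every such group admits a free action on a CAT(0) cube complex \cite[Conj.~1.8]{Wise:tubular}. Infinite-dimensional, locally infinite complexes are allowed, as Gersten's example \cite{Gersten} has no proper semisimple action on a CAT(0) space.

The conjecture holds when $G$ is hyperbolic, by work of Hagen and Wise \cite{HW:hyperbolic}. Button \cite{Button} proved it when $G$ is \emph{tubular}, that is, a finite graph of $\Z^2$ groups with infinite cyclic edge groups. For polynomially growing $\Phi$, Hagen and Wise proved it under two hypotheses \cite[Thm.~7.1]{HW}: that $G$ is \emph{unbranched} in the sense of \cite{BGGH}, and that the groups at the bottom of Macura's cyclic hierarchy \cite{Macura} are virtually tubular.\footnote{References are to the revised version of \cite{HW}. As we recall it, the original 2016 posting announced the result without these hypotheses. The revised version leaves the general case open.}

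\subsection{The result}
We give a simpler proof of that theorem, in which the two hypotheses never arise.

\Restate{Theorem}{thm:main}{(Polynomial cubulation).}{For every finitely generated free group $F$ and every polynomially growing $\Phi\in\Out(F)$, the group $F\rtimes_\Phi\Z$ admits a free action on a CAT(0) cube complex.}

The case of linear growth answers \cite[Question~1.4]{HW}. The theorem also covers the quadratic mapping tori discussed as possible counterexamples in \cite[Sec.~8]{HW}. We do not address whether the action can be made metrically proper.

The argument of \cite{HW} treats linear and superlinear growth separately. It uses splittings over $\Z^2$, acylindricity of the hierarchy, Dehn twisting of walls, and the cubical small-cancellation theory of \cite{Wise:QCH}. We use none of these. Besides Bass--Serre theory and classical facts about free groups, our only input is the triangular form of Bestvina--Feighn--Handel (Theorem~\ref{thm:BFH}). This reduces the problem to a tower
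\[
G_0=\langle t\rangle,\qquad G_i=\langle G_{i-1},x_i\mid x_iu_ix_i^{-1}=v_i\rangle\quad(1\le i\le n),
\]
with a homomorphism $\pi:G_n\to\Z$ sending every $u_i$ and $v_i$ to $1$. Write $F_i=G_i\cap\ker\pi$.

Our cube complex is a Euclidean space of infinite dimension with its standard tiling, and the action is given by a cocycle. The coordinates play the part of walls, and an element that is \emph{cut} by a coordinate has no fixed point. To pass from $G_{i-1}$ to $G_i$, we need $u_i$ and $v_i$ to be cut equally often. We arrange this in two ways.

\subsection{Tilting}
The first way is to keep all walls nearly parallel to the fibre $\ker\pi$. Then $u_i$ and $v_i$ cross them in one direction only, so the number of crossings is computed by a homomorphism, which we choose to be a multiple of $\pi$.

\Restate{Proposition}{prop:tilt}{(Cutting one element).}{Each nontrivial element of $F_n$ is cut by some cocycle for $G_n$.}

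For example, take the group $\langle a,e,f,t\mid [a,t],\ e^{-1}te=at,\ f^{-1}tf=a^{-1}t\rangle$ of \cite[Sec.~8]{HW}. Let $t$ translate two copies of $\Z$ by a large number $N$, and let $a$ translate them by $1$ and $-1$. Each of $t,at,a^{-1}t$ carries $2N$ points across the origin. They are conjugate by permutations $e,f$ that preserve the set of negative points and change a coordinate $j$ by $O(1+|j|/N)$. Hence, for a fixed word $w$ in $a,e,f$ and large $N$, the element $wt$ also carries exactly $2N$ points across the origin, and none backwards. So we are in a position to adjoin a further stable letter conjugating $t$ to $wt$.

Balancing intersection numbers in a torus by using two extreme slopes is Button's idea \cite{Button}, and it reappears in \cite[Sec.~5.2]{HW}. What we add is that being nearly horizontal can be preserved all the way up the tower (Lemma~\ref{lem:extend}).

\subsection{Turning}
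One cannot sum infinitely many cocycles, so Proposition~\ref{prop:tilt} alone does not give a free action. The second way is to use walls that do not cut $u_i$ and $v_i$ at all.

\Restate{Proposition}{prop:turn}{(Simplified version).}{Some cocycle for $G_n$ cuts every element of $F_n$ outside finitely many conjugacy classes of cyclic subgroups.}

Here we borrow the \emph{turns} of Hagen and Wise \cite[Sec.~6]{HW}: double each wall, and join one copy to a distant translate of the other. Their construction requires walls that ``exit'' certain axes in the Bass--Serre tree, and this requirement is the source of their hypotheses. We turn only walls lying over single points of the tree. Exiting is then automatic, and the small-cancellation argument reduces to tightening a path in a tree. The tilted walls are never turned.

\subsection{Outline}
Section~\ref{sec:background} recalls cocycles and commensurated sets, and Section~\ref{sec:hierarchy} sets up the tower. Sections~\ref{sec:tilt} and~\ref{sec:turn}, which are independent, prove the two propositions. Section~\ref{sec:conclusion} deduces the theorem.

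\section{Background}\label{sec:background}

The material in this section is standard; see \cite{Cornulier} for a systematic account of commensurated sets and their relation to cube complexes.

\subsection{Cocycles and cutting}
For a set $\Omega$, let $\R[\Omega]$ be the space of finitely supported real functions on $\Omega$, tiled by unit cubes with vertex set $\Z[\Omega]$. This is a CAT(0) cube complex, since any finite subset lies in a convex subcomplex isometric to some $\R^k$.

\begin{defn}[Cocycle, cut]
A \emph{cocycle} for a group $H$ consists of an $H$--set $\Omega$ and a map $b:H\to\Z[\Omega]$ with $b(gh)=b(g)+gb(h)$. Equivalently, $g*z=gz+b(g)$ defines a cubical action of $H$ on $\R[\Omega]$.

For $g\in H$ and $\omega\in\Omega$, let $\sigma_b(g,\omega)$ be the sum of the coefficients of $b(g)$ over the orbit $\langle g\rangle\omega$. We say that $b$ \emph{cuts} $g$ if $\sigma_b(g,\omega)\ne0$ for some $\omega$. Otherwise $g$ is \emph{uncut}.
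\end{defn}

\begin{lem}[Cutting criterion]\label{lem:cut}
An element that is cut fixes no point of $\R[\Omega]$. Moreover, the following are equivalent:
\begin{enumerate}
\item $g$ is uncut;
\item $b(g)\in(1-g)\Z[\Omega]$, that is, $g$ fixes a vertex;
\item $\sup_{m>0}\|b(g^m)\|_1<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\Z[\Omega]\to\Z[\langle g\rangle\backslash\Omega]$ is $(1-g)\Z[\Omega]$, so (1) implies (2). The action preserves the $\ell^1$ metric and $b(g^m)=g^m*0$, so (3) holds whenever $g$ fixes a point of $\R[\Omega]$. Finally, the coefficients of $b(g^m)$ sum to $m\,\sigma_b(g,\omega)$ over $\langle g\rangle\omega$, so (3) implies (1).
\end{proof}

\begin{rem}\label{rem:cut}
By (3), whether $g$ is cut is unchanged on replacing $g$ by a conjugate or a nonzero power, and the product of two commuting uncut elements is uncut. Finitely many cocycles have a \emph{direct sum}, defined on the disjoint union of their $H$--sets. It cuts every element that is cut by one of the summands.
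\end{rem}

\subsection{Commensurated sets}\label{subsec:comm}
A subset $A$ of an $H$--set $\Omega$ is \emph{commensurated} if $hA\triangle A$ is finite for all $h\in H$. Then $b_A(h)=1_{hA}-1_A$ is a cocycle. Summing all coefficients gives a homomorphism $H\to\Z$, the \emph{transfer}
\[
\tr(h)=|hA-A|-|A-hA|.
\]
Say that $g$ has a \emph{crossing orbit} if, for some $\omega$, we have $g^m\omega\in A$ for all $m\ll0$ and $g^m\omega\notin A$ for all $m\gg0$. In that case $\sigma_{b_A}(g,\omega)$ telescopes to $1$, so $b_A$ cuts $g$.

\section{Triangular mapping tori and their hierarchies}\label{sec:hierarchy}

\subsection{Triangular representatives}
An element $\Phi\in\Out(F)$ is \emph{polynomially growing} if, for each conjugacy class $c$ in $F$, the length of $\Phi^m(c)$ is bounded by a polynomial in $m>0$. The next statement is \cite[Cor.~5.7.6]{BFH1} combined with \cite[Thm.~1.1]{BFH2} for a cyclic group.

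\begin{thm}[Bestvina--Feighn--Handel]\label{thm:BFH}
If $\Phi\in\Out(F)$ is polynomially growing, then a positive power of $\Phi$ is represented by a homotopy equivalence $f$ of a finite connected graph $\Gamma$ with the following properties. The map $f$ fixes all vertices, and the edges can be listed as $E_1,\dots,E_n$ so that $f(E_i)=P_iE_iP_i'$, where $P_i,P_i'$ are possibly trivial closed paths using only $E_1,\dots,E_{i-1}$.
\end{thm}

Let $F_i$ be the free group on $x_1,\dots,x_i$. Call an automorphism $\phi$ of $F_n$ \emph{triangular} if $\phi(x_i)=a_ix_ia_i'$ with $a_i,a_i'\in F_{i-1}$ for all $i$. Every choice of the $a_i,a_i'$ defines an automorphism, and $\phi(F_i)=F_i$.

\begin{lem}[Reduction to a rose]\label{lem:rose}
If $\Phi$ is polynomially growing, then a finite-index subgroup of $F\rtimes_\Phi\Z$ embeds in $F_n\rtimes_\phi\Z$ for some $n$ and some triangular $\phi$.
\end{lem}

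\begin{proof}
Take $f:\Gamma\to\Gamma$ as above and a vertex $p$. Reading $E_i$ as $x_i$ takes reduced paths to reduced words, so it embeds $\pi_1(\Gamma,p)$ in $F_n$. This embedding intertwines $f_*$ with the triangular automorphism whose $a_i,a_i'$ are read from $P_i,P_i'$. It therefore extends to $\pi_1(\Gamma,p)\rtimes_{f_*}\Z$, which has finite index in $F\rtimes_\Phi\Z$.
\end{proof}

\subsection{The tower}
Fix a triangular $\phi$ until the end of Section~\ref{sec:turn}. Let $G_i=F_i\rtimes_\phi\langle t\rangle$, and let $\pi:G_n\to\Z$ have kernel $F_n$ and $\pi(t)=1$. Put $u_i=a_i't$ and $v_i=a_i^{-1}t$. Rewriting the relation $tx_it^{-1}=a_ix_ia_i'$ exhibits $G_i$ as an HNN extension
\begin{equation}\label{eq:hnn}
G_i=\langle G_{i-1},x_i\mid x_iu_ix_i^{-1}=v_i\rangle,\qquad \pi(u_i)=\pi(v_i)=1.
\end{equation}
Let $T_i$ be its Bass--Serre tree \cite{Serre}, and write $\|g\|$ for translation length in $T_i$. Edge stabilisers are conjugates of $\langle v_i\rangle$, so \emph{no nontrivial element of $F_i$ fixes an edge}.

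\begin{lem}[Axes]\label{lem:axes}
Let $g,h\in G_i$ be hyperbolic on $T_i$, with axes $L,L'$.
\begin{enumerate}
\item If $L\neq L'$, then $L\cap L'$ has length at most $\|g\|+\|h\|$.
\item $\Stab(L)$ is abelian, and $\Stab(L)\cap F_i$ is cyclic (possibly trivial).
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $L\cap L'$ contains a segment with $\|g\|+\|h\|+1$ edges. After inverting $h$ if necessary, $g$ and $h$ translate in the same direction along it, and its first edge $e$ satisfies $ghe=hge$. Thus $g^{-1}h^{-1}gh\in F_i$ fixes an edge, and is trivial. Commuting hyperbolic elements have the same axis.

(2) Let $S\le\Stab(L)$ be the subgroup preserving the orientation of $L$. Signed translation length and $\pi$ together embed $S$ in $\Z^2$, so it suffices to show that $S=\Stab(L)$. Suppose $s$ reverses $L$. Then $w=gsg^{-1}s^{-1}\in S\cap F_i$ translates by $2\|g\|$, and comparing images in $\Z^2$ gives $sws^{-1}=w^{-1}$.

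The lower central series $(\gamma_k)$ of the free group $F_i$ has trivial intersection and torsion-free quotients \cite[Ch.~5]{MKS}. So conjugation by $s$ has eigenvalue $-1$ on some $\gamma_k/\gamma_{k+1}$. But $s$ acts unipotently on $F_i^{\mathrm{ab}}$, since $\phi$ is triangular, and hence also on the quotient $\gamma_k/\gamma_{k+1}$ of $(F_i^{\mathrm{ab}})^{\otimes k}$. This is a contradiction.
\end{proof}

\section{Cutting one element with nearly horizontal walls}\label{sec:tilt}

This section proves:

\begin{prop}[Cutting one element]\label{prop:tilt}
Each nontrivial element of $F_n$ is cut by some cocycle for $G_n$.
\end{prop}

We will carry the following structure up the tower.

\begin{defn}[Nearly horizontal]\label{defn:horizontal}
A \emph{nearly horizontal sequence} for $G_i$ consists of countable $G_i$--sets $\Omega_N$, defined for all large integers $N$, and \emph{height functions} $y:\Omega_N\to[-\infty,\infty]$, such that:
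\begin{enumerate}[(A)]
\item The set $A_N=\{\omega\in\Omega_N:y(\omega)<0\}$ is commensurated, and its transfer is a multiple of $\pi$. The multiple may depend on $N$.
\item Let $h\in G_i$, and let $\omega_N\in\Omega_N$ be given for infinitely many $N$. If $y(\omega_N)\to r$ and $y(h\omega_N)\to r'$ in $[-\infty,\infty]$, then $r'=r+\pi(h)$.
\end{enumerate}
\end{defn}

By compactness of $[-\infty,\infty]$, condition (B) for $h$ says that $y(\omega_N)\to r$ if and only if $y(h\omega_N)\to r+\pi(h)$. It therefore suffices to check (B) on a generating set.

\subsection{Tilting a virtual homomorphism}

\begin{lem}[Virtual homomorphism]\label{lem:virtual}
Suppose $g\in F_i$ is not conjugate in $F_i$ into $F_{i-1}$. Then there are a finite-index subgroup $K\le G_i$, a homomorphism $\alpha:K\to\Z$, and $k>0$ such that $g^k\in K$ and $\alpha(g^k)=1$.
\end{lem}

\begin{proof}
We may assume $g$ is cyclically reduced in the free product $F_{i-1}*\langle x_i\rangle$. By residual finiteness, $F_{i-1}$ has a finite quotient $P$, with characteristic kernel, in which the $F_{i-1}$--syllables of $g$ survive. Then $g$ has infinite order in $V=P*\langle x_i\rangle$.

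The automorphism of $V$ induced by $\phi$ permutes the finite generating set $P\cup Px_iP$, so it has some finite order $m$. Hence $G_i$ maps onto the virtually free group $V\rtimes\Z/m\Z$, and the image of a positive power $g^k$ is a nontrivial element of a free subgroup of finite index. By M.~Hall's theorem \cite{Hall,Stallings}, a nontrivial element of a finitely generated free group belongs to a basis of some finite-index subgroup. Let $K$ be the preimage of that subgroup, and let $\alpha$ be the exponent sum of that basis element.
\end{proof}

\begin{lem}[Tilting]\label{lem:tilt}
For $g$ as in Lemma~\ref{lem:virtual}, there is a nearly horizontal sequence for $G_i$ in each term of which $g$ has a crossing orbit.
\end{lem}

\begin{proof}
Let $K$ translate one copy of $\Z$ by $\alpha$ and another by $-\alpha$, and induce this action to $G_i$. Choosing coset representatives, we obtain an action on $D\times\Z$, where $D$ is two copies of $G_i/K$, of the form $h(d,j)=(hd,j+c(h,d))$. The contributions of the two copies cancel, so $\sum_{d\in D}c(h,d)=0$.

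This action commutes with translation of the second coordinate. So we can define a new action, and a height function, on $\Omega_N=D\times\Z$ by
\[
h(d,j)=\bigl(hd,\ j+c(h,d)+N\pi(h)\bigr),\qquad y(d,j)=j/N.
\]
The set $A_N$ is commensurated with transfer $|D|N\pi$, giving (A). The element $h$ changes heights by $\pi(h)+c(h,d)/N$, giving (B). Since $\pi(g)=0$, the element $g^k$ translates one of the lines $\{d\}\times\Z$ by $1$. As $g$ changes heights by a bounded amount, the $\langle g\rangle$--orbit of a point of that line is crossing.
\end{proof}

\subsection{Extending over a stable letter}

\begin{lem}[Extension]\label{lem:extend}
Let $(\Omega_N)$ be a nearly horizontal sequence for $G_{i-1}$. After discarding finitely many terms and adding orbits to the others, the actions extend to a nearly horizontal sequence for $G_i$.
\end{lem}

\begin{proof}
Write $x,u,v$ for $x_i,u_i,v_i$, and $A$ for $A_N$.

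\textbf{Padding.} For each $m\ge0$, add to $\Omega_N$ countably infinitely many copies of $\Z/m\Z$ at height $-\infty$, and as many at height $+\infty$. Let $G_{i-1}$ translate them through $\pi$. Conditions (A) and (B) persist. Now each of $u,v$ has infinitely many orbits of every size $1,2,\dots,\infty$ contained in $A$, and likewise in $\Omega_N-A$.

\textbf{Monotonicity.} For all large $N$ we have $A\subseteq uA$. Otherwise there are points with $y(u\omega_N)<0\le y(\omega_N)$ for infinitely many $N$, and a subsequence contradicts (B). Similarly $A\subseteq vA$. Put
\[
B_u=uA-A,\qquad B_v=vA-A.
\]
Then $|B_u|=\tr(u)=\tr(v)=|B_v|$ by (A). Each $\langle u\rangle$--orbit meeting both $A$ and its complement is infinite and contains exactly one point $\beta\in B_u$, and $u^m\beta\in A$ if and only if $m<0$. The same holds for $v$.

\textbf{The stable letter.} Choose a bijection $x:B_u\to B_v$ that is the identity on $B_u\cap B_v$, and set $x(u^m\beta)=v^mx(\beta)$. Thanks to the padding, the remaining orbits of $u$ can be matched bijectively with the remaining orbits of $v$, preserving size and membership in $A$. So $x$ extends to a permutation of $\Omega_N$ with
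\[
xu=vx,\qquad xA=A.
\]
By \eqref{eq:hnn}, this defines an action of $G_i$. Condition (A) holds because $\tr(x)=0=\pi(x)$.

\textbf{Heights.} It remains to check (B) for $x$. Suppose $y(\omega_N)\to r$ and $y(x\omega_N)\to r'$. We must show that $r=r'$.

Replacing $\omega_N$ by $u^m\omega_N$, for a fixed integer $m$, adds $m$ to both $r$ and $r'$. Since $xA=A$, the numbers $r+m$ and $r'+m$ cannot have strictly opposite signs. So no integer lies strictly between $r$ and $r'$, which settles the case where either is infinite.

Suppose they are finite, and fix an integer $m>|r|$. For large $N$ we have $u^{-m}\omega_N\in A$ and $u^m\omega_N\notin A$. After passing to a subsequence and applying a fixed power of $u$, we may therefore assume $\omega_N\in B_u$. If $\omega_N\in B_v$ infinitely often, then $x\omega_N=\omega_N$ infinitely often, and $r=r'$.

Otherwise, for large $N$ we have $\omega_N\in B_u-B_v$ and $x\omega_N\in B_v-B_u$, so both points lie in $uA\triangle vA$. Thus exactly one of $y(u^{-1}\omega_N)$ and $y(v^{-1}\omega_N)$ is negative. Both tend to $r-1$, so $r=1$. The same reasoning for $x\omega_N$ gives $r'=1$.
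\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
Conjugate the given element $g$ into $F_i$, with $i\geq1$ as small as possible. Apply Lemma~\ref{lem:tilt}, and then apply Lemma~\ref{lem:extend} for each of $G_{i+1},\dots,G_n$. In any one term of the resulting sequence, $g$ still has a crossing orbit. So $b_{A_N}$ cuts $g$, by Section~\ref{subsec:comm}.
\end{proof}

\section{Cutting almost every element with turns}\label{sec:turn}

The set $\mathcal Q$ in the next statement is there for the induction, where it records the edge groups of later stages.

\begin{prop}[Cutting almost everything]\label{prop:turn}
Let $0\le i\le n$ and let $\mathcal Q\subset G_i$ be finite. There are a cocycle for $G_i$ and a finite set $\mathcal E\subset F_i$ such that:
\begin{enumerate}[(a)]
\item every element of $\mathcal Q$ is uncut;
\item every uncut element of $F_i$ is conjugate in $G_i$ to a power of an element of $\mathcal E$.
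\end{enumerate}
\end{prop}

For $i=0$, take the zero cocycle and $\mathcal E=\{1\}$. For the rest of the section, let $i\geq1$ and assume the proposition for $H=G_{i-1}$. Write $T,x,u,v$ for $T_i,x_i,u_i,v_i$. Let $o$ be the base vertex of $T$, with stabiliser $H$, and let $e_0=[o,xo]$ be the base edge, with stabiliser $\langle v\rangle$.

Conjugate each element of $\mathcal Q$ so that it either lies in $H$ or is hyperbolic with axis through $o$. Apply the inductive hypothesis to $(\mathcal Q\cap H)\cup\{u,v\}$, obtaining $b_H:H\to\Z[\Omega_H]$ and $\mathcal E_H$.

\subsection{Walls over points of the tree}
Let
\[
\Omega=(G_i\times_H\Omega_H)\sqcup\Edge(T).
\]
Let $\rho:\Omega\to T$ be the equivariant map sending $\Omega_H$ to $o$ and each edge to its midpoint. We say that $\omega$ lies \emph{over} $\rho(\omega)$.

\begin{lem}[Extension over the tree]\label{lem:tree}
The cocycle $b_H$ extends to a cocycle $b:G_i\to\Z[\Omega]$ such that each $b(g)$ is supported over $[o,go]$ and has coefficient $\pm1$ at every edge of $[o,go]$.
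\end{lem}

\begin{proof}
Let $H$ act affinely on $\Z[\Omega]$ using $b_H$. By Lemma~\ref{lem:cut}, $u$ and $v$ fix points $z_u,z_v\in\Z[\Omega_H]$. Since $ve_0=e_0$, the element $v$ also fixes $z_v+e_0$. Put
\[
b(x)=z_v+e_0-xz_u,
\]
so that $x*z_u=z_v+e_0$. The affine maps assigned to $xux^{-1}$ and $v$ have the same linear part and a common fixed point, so they agree. Thus $b$ is defined on $G_i$.

The claim about $b(g)$ is clear for $g\in H\cup\{x^{\pm1}\}$. In general, write $g=s_1\cdots s_m$ in reduced form, with $s_j\in H\cup\{x^{\pm1}\}$. The vertices $s_1\cdots s_jo$ run along $[o,go]$ without backtracking, and $b(g)=\sum_js_1\cdots s_{j-1}b(s_j)$.
\end{proof}

\subsection{Turning}
The cocycle $b$ cuts the hyperbolic elements of $\mathcal Q$. We correct this by adapting \cite[Construction~6.4]{HW}.

\begin{cons}[Turned cocycle]\label{cons:turn}
Let $\mathcal L$ be the set of $G_i$--translates of axes of hyperbolic elements of $\mathcal Q$. By Lemma~\ref{lem:axes}(1), there is an integer $C\ge1$ such that distinct lines of $\mathcal L$ overlap in length at most $C$.

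For one line $L$ in each orbit, choose $\tau_L\in\Stab(L)$ translating by at least $4C$, and set $\tau_{gL}=g\tau_Lg^{-1}$. This is well defined because $\Stab(L)$ is abelian. Orient each $L\in\mathcal L$ in the direction of $\tau_L$. A \emph{run} is a positively oriented segment of length $3C$ in a line of $\mathcal L$.

Let $\Omega'$ be the quotient of $\Omega\times\{+,-\}$ by the $G_i$--invariant equivalence relation generated by the \emph{moves}
\[
(\omega,+)\sim(\tau_L\omega,-)\qquad\text{for }L\in\mathcal L\text{ and }\omega\text{ over }L.
\]
Define an equivariant linear map $\partial:\Z[\Omega]\to\Z[\Omega']$ by $\partial\omega=[\omega,+]-[\omega,-]$. The \emph{turned cocycle} is $b'=\partial\circ b$.
\end{cons}

\begin{lem}[Cuts that survive]\label{lem:survive}
Let $g\in G_i$ preserve a subtree $Y$ containing $o$, and let $\omega\in\Omega$ lie over $Y$. If no run starting at $\rho(\omega)$ is contained in $Y$, then $\sigma_{b'}(g,[\omega,+])=\sigma_b(g,\omega)$.
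\end{lem}

\begin{proof}
Join $(\omega,+)$ to any other member $(\omega',\pm)$ of its class by a shortest chain of moves. An element of $\Omega\times\{+,-\}$ takes part in at most one move along each line, so consecutive moves use different lines. The chain therefore projects to a concatenation of segments of length at least $4C$ in $T$, in which consecutive segments overlap by at most $C$.

Tightening this path removes at most $C$ from each side of each junction. The first move is in the positive direction, so $[\rho(\omega),\rho(\omega')]$ begins with a run. Hence $\rho(\omega')\notin Y$.

Thus $(\omega,+)$ is the only member of its class over $Y$. Since $Y$ is $g$--invariant, the only elements over $Y$ whose classes lie in $\langle g\rangle[\omega,+]$ are the $(g^m\omega,+)$. The lemma follows, because $b(g)$ is supported over $Y$.
\end{proof}

\begin{lem}[An edge with no run]\label{lem:edge}
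Let $Y$ be the axis of a hyperbolic element of $G_i$, with $Y\notin\mathcal L$. Then $Y$ has an edge $e$ such that no run starting at $\rho(e)$ is contained in $Y$.
\end{lem}

\begin{proof}
If $Y$ contains no run, any edge will do. Otherwise $I=L\cap Y$ has length at least $3C$ for some $L\in\mathcal L$, and $I$ is bounded by Lemma~\ref{lem:axes}(1). Let $e\subset I$ be the edge whose midpoint is at distance $C+\frac12$ from the positive end of $I$. Its distance from the other end is at least $2C-\frac12\ge C+\frac12$.

A run in $Y$ starting at $\rho(e)$ would overlap $L$ in length more than $C$, so it would be a run of the line $L$ itself. But in the positive direction, $L$ leaves $Y$ after distance $C+\frac12<3C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:turn}]
We show that $b'$ has the required properties.

\textbf{Elements of $H$.} Let $h\in H$. If $b_H$ cuts $h$, then so does $b'$, by Lemma~\ref{lem:survive} with $Y=\{o\}$. If not, then $b(h)=(1-h)z$ for some $z$. So $b'(h)=(1-h)\partial z$, and $b'$ does not cut $h$. In particular, $v$ and the elements of $\mathcal Q\cap H$ are uncut.

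\textbf{Hyperbolic elements of $\mathcal Q$.} Let $q\in\mathcal Q$ have axis $L$, and recall that $o\in L$. For $\omega$ over $L$ we have $\partial\omega=(\tau_L-1)[\omega,-]$. Since $b(\tau_L)$ is supported over $L$, we get $b'(\tau_L)\in(1-\tau_L)\Z[\Omega']$, so $\tau_L$ is uncut.

There are nonzero integers $k,l$ such that $q^k\tau_L^{-l}$ fixes $L$ pointwise. This element is conjugate to a power of $v$, so it is uncut, and it commutes with $\tau_L$. By Remark~\ref{rem:cut}, $q^k$ is uncut, and hence so is $q$. This proves (a).

\textbf{Other hyperbolic elements.} Let $g$ have axis $Y\notin\mathcal L$. After conjugating, $o\in Y$. Take $e$ from Lemma~\ref{lem:edge}. Exactly one edge of $\langle g\rangle e$ lies in $[o,go]$, so $\sigma_b(g,e)=\pm1$ by Lemma~\ref{lem:tree}. By Lemma~\ref{lem:survive}, $b'$ cuts $g$.

\textbf{Conclusion.} An uncut element of $F_i$ is therefore either conjugate to an element of $F_{i-1}$ that $b_H$ does not cut, or stabilises a line of $\mathcal L$. Let $\mathcal E$ consist of $\mathcal E_H$ together with a generator of the cyclic group $\Stab(L)\cap F_i$, for one $L$ in each of the finitely many orbits in $\mathcal L$. Then (b) holds.
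\end{proof}

\section{Application to polynomial growth automorphisms}\label{sec:conclusion}

\begin{thm}[Polynomial cubulation]\label{thm:main}
For every finitely generated free group $F$ and every polynomially growing $\Phi\in\Out(F)$, the group $G=F\rtimes_\Phi\Z$ admits a free action on a CAT(0) cube complex.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rose}, a finite-index subgroup $G'\le G$ embeds in a triangular mapping torus $G_n$. Apply Proposition~\ref{prop:turn} to $G_n$ with $\mathcal Q=\emptyset$, obtaining a cocycle and a finite set $\mathcal E\subset F_n$. Form the direct sum of:
\begin{itemize}
\item this cocycle;
\item for each nontrivial $g\in\mathcal E$, a cocycle cutting $g$, from Proposition~\ref{prop:tilt};
\item the homomorphism $\pi$, viewed as a cocycle on a one-point set, which cuts every element outside $F_n$.
\end{itemize}
By Remark~\ref{rem:cut}, the sum cuts every nontrivial element of $G_n$. So by Lemma~\ref{lem:cut}, $G_n$ acts freely on a CAT(0) cube complex $X=\R[\Omega]$, and hence so does $G'$.

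Finally, $G$ acts by $(g\xi)(h)=\xi(hg)$ on the set of $G'$--equivariant maps $\xi:G\to X$. This set is the CAT(0) cube complex $X^{[G:G']}$, and the action is cubical. Evaluation at $1$ is a $G'$--equivariant map to $X$, so $G'$ acts freely. Point stabilisers in $G$ are therefore finite, and they are trivial because $G$ is torsion-free.
\end{proof}

\begin{thebibliography}{BGGH25}

\bibitem[BFH00]{BFH1}
M.~Bestvina, M.~Feighn and M.~Handel, \emph{The Tits alternative for $\Out(F_n)$ I: Dynamics of exponentially-growing automorphisms}, Ann. of Math. (2) \textbf{151} (2000), 517--623.

\bibitem[BFH05]{BFH2}
M.~Bestvina, M.~Feighn and M.~Handel, \emph{The Tits alternative for $\Out(F_n)$ II: A Kolchin type theorem}, Ann. of Math. (2) \textbf{161} (2005), 1--59.

\bibitem[BGGH25]{BGGH}
E.~Bongiovanni, P.~Ghosh, F.~G\"ultepe and M.~Hagen, \emph{Characterizing hierarchically hyperbolic free by cyclic groups}, arXiv:2508.15738.

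\bibitem[But17]{Button}
J.~O.~Button, \emph{Tubular free by cyclic groups act freely on CAT(0) cube complexes}, Canad. Math. Bull. \textbf{60} (2017), 54--62. See also arXiv:1510.05842.

\bibitem[Cor13]{Cornulier}
Y.~Cornulier, \emph{Group actions with commensurated subsets, wallings and cubings}, arXiv:1302.5982.

\bibitem[Ger94]{Gersten}
S.~M.~Gersten, \emph{The automorphism group of a free group is not a CAT(0) group}, Proc. Amer. Math. Soc. \textbf{121} (1994), 999--1002.

\bibitem[HW15]{HW:hyperbolic}
M.~F.~Hagen and D.~T.~Wise, \emph{Cubulating hyperbolic free-by-cyclic groups: the general case}, Geom. Funct. Anal. \textbf{25} (2015), 134--179.

\bibitem[HW]{HW}
M.~Hagen and D.~T.~Wise, \emph{Cubulating mapping tori of some polynomial growth free group automorphisms}, arXiv:1605.07879, revised version.

\bibitem[Hal49]{Hall}
M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

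\bibitem[Mac02]{Macura}
N.~Macura, \emph{Detour functions and quasi-isometries}, Q. J. Math. \textbf{53} (2002), 207--239.

\bibitem[MKS66]{MKS}
W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem[Ser80]{Serre}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sta83]{Stallings}
J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[Wis14]{Wise:tubular}
D.~T.~Wise, \emph{Cubular tubular groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5503--5521.

\bibitem[Wis21]{Wise:QCH}
D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
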